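# Comparing Dependent Experiments in Large Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the rate at which one source of information can exactly reproduce another after every history, when there are finitely many states and signals have arbitrary serial dependence. The rate is the worst ratio of two families of Rényi divergence rates, and it can be attained in real time. We also give an explicit sample size beyond which Blackwell dominance holds.

## 1. Introduction

A decision-maker can follow one of two sources of information for a long time. When is the first source better, whatever decision she eventually faces? And how many observations from the second is one observation from the first worth? The answers are known when each source produces independent and identically distributed (i.i.d.) signals. Many sources do not. Measurement errors persist, instruments stay out of order for a while, and what a laboratory tests today depends on what it found yesterday. This paper answers both questions without assuming independence.

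For i.i.d. signals and two states, Mu, Pomatto, Strack and Tamuz (2021) show that large samples are generically ranked by Rényi divergences. Farooq, Fritz, Haapasalo and Tomamichel (2024) extend the result to finitely many states, using multivariate divergences. The first proof relies on a reduction specific to two states. The second applies a separation theorem for ordered semirings to the powers of a single experiment, and does not say how large the sample must be.

We allow the law of each signal to depend on the date and on all past signals. We require only that each conditional probability be either zero in all states or bounded away from zero in all states. There is no stationarity, Markov or mixing assumption.

Our first result, Theorem 2, is a finite-sample statement. Suppose that, whatever the two histories, every divergence of the next signal from the source $f$ exceeds the same divergence of the next signal from the source $g$ by at least $\eta$. Then $n$ signals from $f$ Blackwell dominate $n$ signals from $g$ once $n$ passes an explicit threshold. The threshold is of order $\eta^{-2}\log(1/\eta)$ and is linear in the number of states.

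Our second result, Theorem 3, is a characterization. Call *exchange rate* the largest number of $g$-signals per $f$-signal that can be reproduced exactly in long samples, starting from any pair of histories. If $f$ identifies the state, the exchange rate is

$$\inf_i\ \frac{\underline D_i(f)}{\overline D_i(g)}.$$

Here $\underline D_i(f)$ is the rate at which $f$ accumulates the $i$-th divergence from its least favorable histories, and $\overline D_i(g)$ is the rate at which $g$ accumulates it from its most favorable ones. Every smaller rate remains feasible if the signals of $g$ must be produced as those of $f$ arrive, after a fixed head start. For irreducible Markov signals, the formula reduces to a comparison of Perron–Frobenius eigenvalues.

The proof builds the garbling directly. Because the reproduction must be exact, no sample can be neglected, however unlikely. Two kinds of unlikely samples matter. Some samples of $g$ are unusually convincing, and must be generated from samples of $f$ that are more convincing still. Some samples of $f$ are unusually ambiguous, and must be sent to samples of $g$ that are much more likely in every state. Divergences of order above one solve the first problem, and divergences of order below one solve the second. Both can be solved one history at a time, which is why dependence does no harm. A fixed-point argument then removes the remaining error.

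Besides the two papers above, the closest work is Vrana (2026), who extends the algebraic approach beyond exact powers. We return to it in Section 5.

Theorem 3 compares the sources after every history, and this matters. For irreducible Markov signals and positive hidden Markov signals, the comparison coincides with the ex-ante one. In general it is stronger, and Section 4.5 shows that ex-ante divergence rates cannot characterize ex-ante dominance.

## 2. An Introductory Example

There are two states. In each period, the source $g$ issues an independent report that names the true state with probability $0.9$. The source $f$ issues reports of the same quality, but only when it is switched on. Its status is observed, is independent of the state, starts from a fair coin toss, and changes from one period to the next with probability $\sigma\in(0,1)$.

Since $f$ is on half of the time, one might guess that a period of $f$ is worth half a period of $g$. On the other hand, $f$ may be off during the whole sample, so copying its reports cannot reproduce even one report of $g$. This suggests that a period of $f$ is worth nothing.

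Both guesses are wrong. Table 1 gives the exchange rate, which we derive in Section 4.4.

| Switching probability $\sigma$ | 0.01 | 0.1 | 0.5 | 0.9 |
|---|---|---|---|---|
| Periods of $g$ per period of $f$ | 0.019 | 0.172 | 0.437 | 0.493 |

*Table 1: The value of an intermittent source.*

Only the case $\sigma=1/2$ is i.i.d. All four sources have the same one-period distribution and the same Kullback–Leibler divergences, yet their values differ by a factor of about 25. Persistence is costly because it makes long uninformative spells more likely.

## 3. Formulation of the Problem

### 3.1 The Problem

The state $\theta$ is fixed and belongs to a set $\Theta$ with $d\ge2$ elements. All signal sets are finite, and logarithms are natural.

**Static experiments.** A static experiment $P=(P_\theta)_\theta$ is a family of distributions with a common support, which we take as its signal set. We say that $P$ is *more valuable* than $Q$ if, in every finite decision problem, every strategy based on $Q$ is matched or improved in every state by some strategy based on $P$. By Blackwell (1951, 1953), this holds if and only if there is a stochastic kernel $\gamma$, a *garbling*, such that

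$$Q_\theta(y)=\sum_x P_\theta(x)\gamma(y|x)\quad\text{for all }(\theta,y).$$

We then write $P\succeq Q$.

**Experiments.** An experiment $f$ specifies the probability $f(x|h,\theta)$ of the next signal $x$, given the past signals $h$ and the state. For $b\ge1$, it is *$b$-bounded* if, for every $(h,x)$, either $f(x|h,\theta)=0$ for all $\theta$ or $f(x|h,\theta)\ge e^{-b}$ for all $\theta$. It is *bounded* if it is $b$-bounded for some $b$.

**Histories.** A history is a finite, possibly empty, sequence of signals of positive probability. We write $f^n[h]$ for the static experiment consisting of the $n$ signals that follow $h$, and $f^n$ when $h$ is empty.

**Identification.** The experiment $f$ is *identifying* if there are $L$ and $c>0$ such that, for every $h$, the $d$ distributions of $f^L[h]$ are pairwise at total variation distance at least $c$.

**Definition 1.** The *exchange rate* $R(f,g)$ is the supremum of the numbers $r\ge0$ for which there is $n_0$ such that $f^n[h]\succeq g^{\lfloor rn\rfloor}[h']$ for all $n\ge n_0$, all histories $h$ of $f$ and all histories $h'$ of $g$.

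The *ex-ante exchange rate* is defined in the same way, with empty histories only.

### 3.2 Comparing I.I.D. Experiments: A Brief Review

For a static experiment $P$, let $Z_{\theta\theta'}(x)=\log\big(P_\theta(x)/P_{\theta'}(x)\big)$ be the evidence for $\theta$ against $\theta'$. Let $I$ be the compact set of triples $i=(\theta,w,s)$ with

$$\theta\in\Theta,\qquad w\in\Delta(\Theta\setminus\{\theta\}),\qquad s\in[-1+1/d,\,+\infty].$$

Put $Z_w=\sum_{\theta'}w_{\theta'}Z_{\theta\theta'}$ and

$$D_i(P)=\frac1s\log\mathbb E_{P_\theta}\big[e^{sZ_w}\big].$$

At $s=0$ and $s=+\infty$, we use the limits $\mathbb E_{P_\theta}[Z_w]$ and $\max_xZ_w(x)$. Thus $D_i(P)$ is a certainty equivalent of the weighted evidence. When $w$ is a point mass, it is the Rényi divergence of order $1+s$. At $s=0$, that is the Kullback–Leibler divergence, denoted KL.

**Theorem 1** (Mu et al., 2021, for $d=2$; Farooq et al., 2024). *If $D_i(P)>D_i(Q)$ for all $i\in I$, then $P^{\otimes n}\succeq Q^{\otimes n}$ for all large $n$. Conversely, if $P^{\otimes n}\succeq Q^{\otimes n}$ for some $n\ge 1$, then $D_i(P)\ge D_i(Q)$ for all $i\in I$.*

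Our normalization of the divergences differs from theirs by positive factors. We do not use Theorem 1 in the proofs.

## 4. Comparison of Dependent Experiments in Large Samples

### 4.1 Dependent Signals: The Basics

We begin with the case in which $f$ has an advantage in every single period.

**Theorem 2.** *Let $f$ and $g$ be $b$-bounded, and let $\eta>0$. Suppose that*

$$D_i(f^1[h])\ge D_i(g^1[h'])+\eta\quad\text{for all } i\in I \text{ and all histories } h,h'.\tag{1}$$

*Then $f^n\succeq g^n$ for every*

$$n\ge 10^4\,d\,b^3\,\eta^{-2}\log(18b/\eta).$$

Condition (1) does not require $f^1[h]\succeq g^1[h']$, so the garbling cannot in general be built signal by signal. The threshold does not depend on how the signals are correlated over time. We have not optimized it, and we do not claim that its order in $\eta$ is sharp.

To see the role of (1), fix a state and a target level of evidence. By convex duality, divergences with $s>0$ determine how much the law of the next signal must be distorted, in relative entropy, to deliver that evidence on average. Condition (1) makes this cheaper for $f$ than for $g$ after any history. Distorting the signals one after another then shows that $f$ produces strong evidence more often than $g$. Divergences with $s<0$ show in the same way that $g$ produces ambiguous evidence more often than $f$. Appendix A.2 turns these two facts into an exact garbling.

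### 4.2 A First Application: Switching Between Sources

Suppose that each signal of $f$ is drawn from one of finitely many static experiments in a set $\mathcal P$. The choice is made by an arbitrary function of the past signals. Suppose that $g$ is built similarly from a finite set $\mathcal Q$.

**Corollary 1.** *If $D_i(P)>D_i(Q)$ for all $P\in\mathcal P$, $Q\in\mathcal Q$ and $i\in I$, there is $n_0$ such that $f^n\succeq g^n$ for all $n\ge n_0$ and all switching rules.*

**Proof.** The divergences are continuous on the compact set $I$ (Lemma 1), so (1) holds with constants $b$ and $\eta$ that depend only on $\mathcal P$ and $\mathcal Q$. ∎

One cannot simply apply Theorem 1 to each source in turn, because the number of draws from a source is correlated with their outcomes. The corollary says that no such selection can overturn the ranking, even one designed to make $f$ inconclusive and $g$ decisive.

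### 4.3 Exchange Rates

A source may be weak in some periods and make up for it later, as in the introductory example. To allow for this, define the *lower and upper divergence rates*

$$\underline D_i(f)=\lim_{n\to\infty}\frac1n\inf_hD_i(f^n[h]),\qquad \overline D_i(f)=\lim_{n\to\infty}\frac1n\sup_hD_i(f^n[h]).$$

Both limits exist for every bounded experiment (Lemma 1).

We also want to cover decisions taken while signals arrive. Say that $f$ *simulates $g$ at speed $r$ with head start $N$* if the following holds for all histories $h,h'$. There are state-independent kernels that draw $y_t$ from $(y_1,\dots,y_{t-1})$ and the first $N+\lceil t/r\rceil$ signals of $f$ after $h$. In every state, the resulting process $(y_t)$ has the law of the signals of $g$ after $h'$.

**Theorem 3.** *Let $f$ and $g$ be bounded, let $f$ be identifying, and let $0<R<\infty$. The following are equivalent:*

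1. *The exchange rate satisfies $R(f,g)\ge R$.*
2. *For every $r\in(0,R)$, the experiment $f$ simulates $g$ at speed $r$ with some finite head start.*
3. *$\underline D_i(f)\ge R\,\overline D_i(g)$ for all $i\in I$.*

*Consequently, with a zero denominator giving $+\infty$,*

$$R(f,g)=\inf_{i\in I}\frac{\underline D_i(f)}{\overline D_i(g)}.\tag{2}$$

The theorem needs no genericity assumption. If $R(f,g)>1$, we can take $r=1$ in the second statement. A decision-maker who observes $f$ with a fixed head start can then reproduce any strategy based on $g$. She does at least as well in every sequential problem, whatever the horizon, the discounting or the constraints linking her decisions. The head start is the same for all these problems.

### 4.4 A Second Application: Markov and Hidden Markov Signals

An experiment is *irreducible Markov* if, in state $\theta$, its signals form a finite Markov chain with irreducible transition matrix $T_\theta$. We require the matrices to have the same zero entries and the initial distributions to have the same support. Periodic chains are allowed.

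An experiment is *positive hidden Markov* if, in each state, its signals are emitted by an unobserved finite, irreducible and aperiodic Markov chain, and all emission probabilities are positive.

**Proposition 1.** *Experiments of either kind are bounded, and their lower and upper divergence rates coincide. They are identifying whenever different states induce different stationary laws of the signals. If $f$ and $g$ are each of one of these kinds and $f$ is identifying, then (2) is also the ex-ante exchange rate.*

*For an irreducible Markov experiment and finite $s\ne0$, the rate at $i=(\theta,w,s)$ is $s^{-1}\log\lambda_i$. Here $\lambda_i$ is the Perron–Frobenius eigenvalue of the matrix with entries*

$$T_\theta(x,x')^{1+s}\prod_{\theta'\ne\theta}T_{\theta'}(x,x')^{-sw_{\theta'}}$$

*on possible transitions, and zero elsewhere.*

**Introductory Example Revisited.** For one report, $\mathbb E[e^{sZ}]=H:=0.9\cdot9^s+0.1\cdot9^{-s}$, which increases from $0.6$ as $s$ increases from $-1/2$. For $n$ periods of $f$, the corresponding expectation is $\mathbb E[H^{K_n}]$, where $K_n$ counts the periods in which the source is on. It grows as $\lambda(H)^n$, where

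$$\lambda(H)=\frac{(1-\sigma)(1+H)+\sqrt{(1-\sigma)^2(1+H)^2-4(1-2\sigma)H}}{2}.$$

The ratio in (2) is $\log\lambda(H)/\log H$, extended by continuity to $s=0$ and $s=+\infty$. The function $u\mapsto\log\lambda(e^u)$ is convex and vanishes at zero, so this ratio is nondecreasing in $H$. Hence

$$R(f,g)=\frac{\log\lambda(0.6)}{\log0.6},$$

which gives Table 1.

### 4.5 Ex-ante Comparison

It is tempting to conjecture that the ex-ante rates $\lim_nD_i(f^n)/n$ always characterize ex-ante dominance. They do not.

**Example 2.** There are two states, $1$ and $2$. Let $S_p$ be the report that is correct with probability $p$. The first signal of $f$ is an uninformative coin toss that selects $S_{0.9}$ with probability $1/2$ and $S_{0.7}$ otherwise. All later signals are independent draws of the selected report. The experiment $g$ likewise selects $S_{0.8}$ with probability $3/5$ and $S_{0.6}$ otherwise.

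For $s>0$, the ex-ante rates of $f$ and $g$ are the divergences of $S_{0.9}$ and $S_{0.8}$. For $s<0$, they are those of $S_{0.7}$ and $S_{0.6}$. The KL divergences of $S_{0.9},S_{0.8},S_{0.7},S_{0.6}$ are approximately $1.76$, $0.83$, $0.34$ and $0.08$, so the rates at $s=0$ are approximately $1.05$ and $0.53$. Every ex-ante rate is therefore strictly larger for $f$.

Under $g^n$, the event $\{Z_{12}\ge0.6n\}$ has probability at most $e^{-0.6n}$ in state $2$, and its probability in state $1$ tends to $3/5$. Under $f^n$, a randomized test that accepts with probability at most $e^{-0.6n}$ in state $2$ accepts in state $1$ with probability at most

$$\mathbb P_1(Z_{12}\ge n/2)+e^{n/2}e^{-0.6n}\longrightarrow 1/2.$$

Thus $f^n\succeq g^n$ fails for all large $n$. The ex-ante rates miss the fact that, half of the time, $f$ is permanently worse than the good version of $g$.

## 5. Related Literature and Discussion

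Moscarini and Smith (2002) rank large i.i.d. samples when the required sample size may depend on the decision problem. Azrieli (2014) shows that requiring a common sample size is strictly more demanding. Mu et al. (2021) characterize this stronger order for two states, identify the exchange rate as an infimum of Rényi ratios, and bound the number of draws needed. The many-state divergences and Theorem 1 come from that paper and from Farooq et al. (2024).

Later work on i.i.d. signals allows supports that vary with the state (Verhagen, Tomamichel and Haapasalo, 2025) and continuous signals (Haapasalo, 2026). We cover neither extension. Balsubramani (2026) shows that, with three states, strictness at $s=+\infty$ cannot simply be dropped from Theorem 1.

Vrana (2026) develops asymptotic completions of ordered semirings, and multivariate Rényi divergence rates appear in his treatment of majorization. We therefore claim no priority for the use of such rates, or for the ex-ante formula in cases that his framework covers. To our knowledge, three things here are new: the characterization under arbitrary bounded dependence, where lower and upper rates may differ; its equivalence with real-time simulation; and an explicit sample size for more than two states, even with i.i.d. signals.

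The simulations in Theorem 3 are the adapted garblings of Greenshtein (1996), with a change of clock. Li and Liu (2026) study exact reproduction between i.i.d. sources when the number of observations is random and only its expectation is constrained. KL divergences alone then determine the rate. Our deadlines are deterministic, which is why all orders matter.

Several ingredients of the proofs are borrowed. Distorting conditional laws at a relative-entropy cost is a standard large-deviation method (Dupuis and Ellis, 1997). Torgersen (1981) relates Hellinger transforms to the probability of failing to exclude states. Our last step, which makes an approximate simulation exact, is related to the inversion of a nearly diagonal matrix in Farooq et al. (2024). The eigenvalue formula for ordinary Rényi rates of Markov chains is in Rached, Alajaji and Campbell (2001).

## Appendix A. Proofs

### A.1 Preliminaries

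Write $\ell_n(i)=\inf_hD_i(f^n[h])$ and $u_n(i)=\sup_hD_i(f^n[h])$, with a superscript for the experiment when needed.

**Lemma 1.** *Let $f$ be bounded.*

*(a) If $P\succeq Q$, then $D_i(P)\ge D_i(Q)\ge0$.*

*(b) We have $\ell_{m+n}\ge\ell_m+\ell_n$ and $u_{m+n}\le u_m+u_n$. In particular, the divergence rates exist.*

*(c) The functions $\ell_n$ and $u_n$ are continuous on $I$.*

*(d) If $f$ is identifying, then $\underline D_i(f)>0$ for all $i$.*

**Proof.** (a) For finite $s\ne0$, the quantity $e^{sD_i(P)}$ is the sum over signals of $p_\theta^{1+s}\prod_{\theta'}p_{\theta'}^{-sw_{\theta'}}$, evaluated at the vector of probabilities of the signal. This function is homogeneous of degree one. It is concave for $-1<s<0$ and convex for $s>0$. Jensen's inequality gives monotonicity, and the cases $s=0,+\infty$ follow by taking limits. Comparison with the uninformative experiment gives nonnegativity.

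(b) The evidence in $m+n$ signals is the evidence in the first $m$ signals $x$, plus the evidence in the experiment $f^n[hx]$. Conditioning on $x$ shows that $D_i(f^{m+n}[h])$ is the certainty equivalent of $Z_w(x)+D_i(f^n[hx])$. Certainty equivalents are monotone and commute with adding constants, which gives both inequalities. Fekete's lemma gives the limits.

(c) Up to relabeling, the static experiments with all probabilities at least $e^{-B}$ form a compact set. On this set,

$$|D_{(\theta,w,s)}-D_{(\theta,w,0)}|\le |s|B^2/2,\qquad 0\le D_{(\theta,w,\infty)}-D_{(\theta,w,s)}\le B/s\quad(s>0).\tag{3}$$

The first bound is Hoeffding's lemma. The second follows by keeping only the largest term of the expectation. Hence $D_i(P)$ is jointly, and so uniformly, continuous in $(i,P)$. Infima and suprema over subsets of this compact set are therefore continuous in $i$.

(d) The divergences are nondecreasing in $s$. At $s=-1+1/d$, Hölder's inequality bounds $D_i(P)$ below by the $w$-average of the pairwise Rényi divergences of order $1/d$. These are continuous and positive on the compact set of experiments with probabilities at least $e^{-Lb}$ and pairwise distances at least $c$. Thus $\underline D_i(f)\ge\ell_L(i)/L>0$. ∎

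### A.2 Proof of Theorem 2

Write $F=f^n$ and $G=g^n$, with signal sets $X$ and $Y$. The letters $P$ and $Q$ denote arbitrary one-period experiments $f^1[h]$ and $g^1[h']$. Their log-likelihood ratios lie in $[-b,b]$, so (1) implies $\eta\le b$. By (1) and Lemma 1(b), for all $P$, $Q$ and $i$,

$$D_i(G)\le n\big(D_i(P)-\eta\big),\qquad D_i(F)\ge n\big(D_i(Q)+\eta\big).\tag{4}$$

Put $\nu=n\eta^2/b^2$, $\varepsilon=1/(2d)$ and $K=(18b/\eta)^d$. The assumption on $n$ gives $\nu\ge10^4db\log(18b/\eta)\ge28000\,db$. Also $n\eta\ge\nu$. It follows that

$$\frac{12288\,b}{\nu}\le\varepsilon,\qquad 2Ke^{-\nu/512}\le\varepsilon,\qquad de^{-\nu/32}\le e^{-\nu/64}\le\varepsilon,\qquad e^{-n\eta/16}\le\varepsilon.\tag{5}$$

**Step 1: Sorting the samples.** Let $k_{\theta\theta'}=\sup_Q\mathrm{KL}(Q_\theta\|Q_{\theta'})\ge0$. By (1), $\mathrm{KL}(P_\theta\|P_{\theta'})\ge k_{\theta\theta'}+\eta$ for all $P$ and $\theta'\neq\theta$. Define

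$$X_\theta=\{x: Z_{\theta\theta'}(x)\ge n(k_{\theta\theta'}+3\eta/4)\ \text{ for all }\theta'\ne\theta\},$$

$$Y_\theta=\{y: Z_{\theta\theta'}(y)\le n(k_{\theta\theta'}+\eta/4)\ \text{ for all }\theta'\ne\theta\}.$$

The sets $X_\theta$ are disjoint, because $\theta$ is the unique maximum-likelihood state on $X_\theta$. Let $X_*$ be the complement of their union.

Each $Z_{\theta\theta'}$ is a sum of $n$ terms in $[-b,b]$. In state $\theta$, their conditional means are the one-period KL divergences. The Azuma–Hoeffding inequality and (5) give

$$F_\theta(X\setminus X_\theta)\le de^{-\nu/32}\le e^{-\nu/64},\qquad G_\theta(Y\setminus Y_\theta)\le e^{-\nu/64}.\tag{6}$$

Fix a reference state $\theta_0$. Partition each of $X$ and $Y$ into *cells* according to the integers $\lfloor8Z_{\theta\theta_0}/(n\eta)\rfloor$, $\theta\in\Theta$. Each partition has at most $(16b/\eta+2)^{d-1}\le K$ cells. Within a cell, each $Z_{\theta\theta'}$ varies by at most $n\eta/4$.

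If $B$ is a nonempty subset of a cell, write its probability in state $\theta$ as $e^{-n\xi_\theta}$. Boundedness gives $\xi_\theta\le b$. A ratio of sums lies between the smallest and the largest ratio of their terms, so

$$\big|Z_{\theta\theta'}/n-(\xi_{\theta'}-\xi_\theta)\big|\le\eta/4\quad\text{on }B.\tag{7}$$

**Step 2: Two estimates.** For $\xi\in\Xi:=[\eta^2/(64b^2),\,b]$, define

$$\rho(\xi)=\frac{\eta\sqrt\xi}{32b}.$$

Then $\rho(\xi)\le\xi/4$, $\rho(\xi)\le\eta/32$ and $n\rho(\xi)/2\ge\nu/512$.

**Lemma 2.** *Let $\varphi$ be twice continuously differentiable on $[0,\infty)$, or on $[0,\bar s]$ with $\bar s\ge1/2$. Suppose that $\varphi(0)=\xi\in\Xi$, $\varphi''\le b^2$ and $\varphi(s)\ge3\eta s/4$ for all $s$. Then $\varphi(s)\ge\rho(\xi)+3\eta s/8$ for all $s$.*

**Proof.** The minimum of $\varphi$ is attained at some $s^*$. It suffices to show that $\varphi(s^*)\ge2\rho(\xi)$, and then to average this bound with the assumed one.

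The claim is clear if $\varphi(s^*)\ge\xi/2$. It is also clear if $s^*=\bar s$, because then $\varphi(s^*)\ge3\eta/8$. In the remaining case, $s^*$ is interior and $\varphi'(s^*)=0$. Taylor's formula gives $\xi\le\xi/2+b^2(s^*)^2/2$. Hence $s^*\ge\sqrt\xi/b$ and $\varphi(s^*)\ge3\eta\sqrt\xi/(4b)\ge2\rho(\xi)$. ∎

The next lemma is stated for $f$ and holds equally for $g$.

**Lemma 3.** *For each history $h$ of length less than $n$, let $q_h$ be a distribution on the signal set of $f^1[h]$. Let $\mathbf q$ be the induced distribution on $X$.*

*(a) If $\xi\in\Xi$ and $\mathrm{KL}(q_h\|f^1[h]_\theta)\le\xi-\rho(\xi)$ for all $h$, then with $\mathbf q$-probability at least $1-\varepsilon$,*

$$e^{-n\xi}\,\mathbf q(x)\le e^{-\nu/512}F_\theta(x).$$

*(b) If the one-period evidence for $\theta$ against $\theta'$ has $q_h$-mean at least $z$ for all $h$, then $Z_{\theta\theta'}(x)\ge n(z-\eta/16)$ with $\mathbf q$-probability at least $1-\varepsilon$.*

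**Proof.** (a) The variable $\log(\mathbf q/F_\theta)$ is a sum of $n$ terms $V=\log(q_h/f^1[h]_\theta)\le b$. Each has conditional mean at most $\xi-\rho(\xi)$. For all $v\le b$,

$$v^2\le(2+b)(v-1+e^{-v}).$$

For $v\le0$, this follows from $e^{-v}\ge1-v+v^2/2$. For $v\ge0$, it holds with $2+v$ in place of $2+b$, because $(2+v)e^{-v}\ge2-v$.

Since $\mathbb E_{q_h}[e^{-V}]\le1$, we obtain $\mathbb E_{q_h}[V^2]\le3b\xi$. Apply Chebyshev's inequality to the martingale part of the sum. The probability that $\log(\mathbf q/F_\theta)$ exceeds $n(\xi-\rho(\xi)/2)$ is at most

$$\frac{3bn\xi}{(n\rho(\xi)/2)^2}=\frac{12288\,b}{\nu}\le\varepsilon.$$

The claim follows from $n\rho(\xi)/2\ge\nu/512$.

(b) The martingale part of $Z_{\theta\theta'}$ has variance at most $nb^2$. Chebyshev's inequality bounds the probability of failure by $256/\nu\le\varepsilon$. ∎

**Step 3: Generating the convincing samples of $g$.**

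**Lemma 4.** *For each $\theta$ and each $y\notin Y_\theta$, there is a distribution $\mu_{\theta,y}$ on $X$ such that*

$$Z_{\theta\theta'}(x)\ge Z_{\theta\theta'}(y)+n\eta/16\quad\text{for all }\theta'\ne\theta\text{ and all }x\in\operatorname{supp}\mu_{\theta,y},\tag{8}$$

$$\sum_{y\notin Y_\theta}G_\theta(y)\mu_{\theta,y}(x)\le\varepsilon F_\theta(x)\quad\text{for all }x.\tag{9}$$

**Proof.** Fix $\theta$, and let $B$ be a nonempty intersection of a cell with $Y\setminus Y_\theta$. By (6), its exponent $\xi_\theta$ lies in $\Xi$. Put $z_{\theta'}=\xi_{\theta'}-\xi_\theta$.

For any $P$ and any $i=(\theta,w,s)$ with $0<s<\infty$, (7) and (4) give

$$e^{-n\xi_\theta}e^{sn(w\cdot z-\eta/4)}\le e^{sD_i(G)}\le e^{sn(D_i(P)-\eta)}.$$

Therefore

$$\varphi(s):=\xi_\theta-s\,w\cdot z+\log\mathbb E_{P_\theta}[e^{sZ_w}]\ge3\eta s/4.$$

The second derivative of $\varphi$ is the variance of a variable in $[-b,b]$, so Lemma 2 applies. Writing $\beta=sw$, we obtain, for every nonnegative vector $\beta$,

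$$\sum_{\theta'}\beta_{\theta'}(z_{\theta'}+3\eta/8)-\log\mathbb E_{P_\theta}\Big[e^{\sum_{\theta'}\beta_{\theta'}Z_{\theta\theta'}}\Big]\le\xi_\theta-\rho(\xi_\theta).$$

By the Gibbs variational formula, the left side is the minimum over distributions $q$ of

$$\mathrm{KL}(q\|P_\theta)+\sum_{\theta'}\beta_{\theta'}\big(z_{\theta'}+3\eta/8-\mathbb E_q[Z_{\theta\theta'}]\big).$$

This expression is continuous and convex in $q$, which ranges over a compact simplex, and it is affine in $\beta$. By the minimax theorem, a single $q$ keeps it at most $\xi_\theta-\rho(\xi_\theta)$ for all $\beta\ge0$. That $q$ satisfies

$$\mathrm{KL}(q\|P_\theta)\le\xi_\theta-\rho(\xi_\theta),\qquad \mathbb E_q[Z_{\theta\theta'}]\ge z_{\theta'}+3\eta/8\quad\text{for all }\theta'\ne\theta.$$

Choose such a $q$ after each history of $f$. Apply Lemma 3(a) once and Lemma 3(b) for each $\theta'\ne\theta$. The intersection $E$ of these $d$ events has $\mathbf q(E)\ge1/2$. Set $\mu_{\theta,y}=\mathbf q(\cdot\,|E)$ for all $y\in B$.

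On $E$ we have $Z_{\theta\theta'}\ge n(z_{\theta'}+5\eta/16)$, which with (7) proves (8). We also have

$$G_\theta(B)\,\mathbf q(x|E)\le2e^{-\nu/512}F_\theta(x).$$

Summing over at most $K$ sets $B$ and using (5) proves (9). ∎

**Step 4: Disposing of the ambiguous samples of $f$.**

**Lemma 5.** *There is a stochastic kernel $\kappa$ from $X_*$ to $Y$ such that*

$$\sum_{x\in X_*}F_\theta(x)\kappa(y|x)\le\varepsilon G_\theta(y)\quad\text{for all }(\theta,y).\tag{10}$$

**Proof.** Let $B$ be a nonempty intersection of a cell with $X_*$. By (6), all its exponents $\xi_\theta$ lie in $\Xi$. Fix $Q$, $\theta$ and $w$, and put $z_{\theta'}=\xi_{\theta'}-\xi_\theta$. For $0<s\le1-1/d$ and $i=(\theta,w,-s)$, (7) and (4) give

$$e^{-n\xi_\theta}e^{-sn(w\cdot z+\eta/4)}\le e^{-sD_i(F)}\le e^{-sn(D_i(Q)+\eta)}.$$

Therefore

$$\varphi(s):=\xi_\theta+s\,w\cdot z+\log\mathbb E_{Q_\theta}[e^{-sZ_w}]\ge3\eta s/4,$$

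and Lemma 2 yields $\varphi(s)\ge\rho(\xi_\theta)+3\eta s/8$ on $[0,1-1/d]$.

Take any $\alpha\in\Delta(\Theta)$ and let $\theta$ be a state with the largest weight. Then $\alpha_\theta=1-s$ and $\alpha_{\theta'}=sw_{\theta'}$ for some $w$ and some $s\le1-1/d$. Since $\rho\le\eta/32$, the last inequality implies

$$\sum_{\tau\in\Theta}\alpha_\tau\big(\xi_\tau-\rho(\xi_\tau)\big)\ \ge\ -\log\sum_y\prod_\tau Q_\tau(y)^{\alpha_\tau}\ =\ \min_q\sum_\tau\alpha_\tau\mathrm{KL}(q\|Q_\tau).$$

This holds for every $\alpha$. By the minimax theorem, a single $q$ satisfies $\mathrm{KL}(q\|Q_\tau)\le\xi_\tau-\rho(\xi_\tau)$ for all $\tau\in\Theta$.

Choose such a $q$ after each history of $g$, and apply Lemma 3(a) in each state. The intersection $E$ of these $d$ events has $\mathbf q(E)\ge1/2$. Set $\kappa(\cdot|x)=\mathbf q(\cdot\,|E)$ for $x\in B$. Then

$$F_\theta(B)\,\mathbf q(y|E)\le2e^{-\nu/512}G_\theta(y)\quad\text{for all }(\theta,y).$$

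Summing over at most $K$ sets $B$ proves (10). ∎

**Step 5: The exact garbling.** For a vector of weights $c\in[0,1]^{\Theta\times Y}$, put

$$m_c(x)=\sum_\theta\sum_{y\notin Y_\theta}c_{\theta,y}\,\frac{G_\theta(y)\mu_{\theta,y}(x)}{F_\theta(x)},\qquad M_{\theta\theta'}=\sum_{x\in X_{\theta'}}(1-m_c(x))F_\theta(x).$$

By (9), $0\le m_c\le d\varepsilon=1/2$. By (6) and $\varepsilon\le1/4$, we have $M_{\theta\theta}\ge3/8$ and $\sum_{\theta'\ne\theta}M_{\theta\theta'}\le1/4$. The matrix $M$ is thus strictly diagonally dominant, and hence invertible.

So far, $\mu_{\theta,y}$ is defined only for $y\notin Y_\theta$. For $y\in Y_\theta$, set

$$\mu_{\theta,y}(x)=\mathbf 1_{X_\theta}(x)\,(1-m_c(x))F_\theta(x)/M_{\theta\theta}.$$

This distribution depends continuously on $c$. It satisfies (8), by the definitions of $X_\theta$ and $Y_\theta$. Now define the nonnegative kernel

$$\gamma_c(y|x)=\sum_\theta c_{\theta,y}\,\frac{G_\theta(y)\mu_{\theta,y}(x)}{F_\theta(x)}+\mathbf 1_{X_*}(x)(1-m_c(x))\kappa(y|x).$$

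We compute its output in state $\theta$. The term indexed by $\theta$ contributes exactly $c_{\theta,y}G_\theta(y)$. By (8) and (5), a term indexed by $\theta'\ne\theta$ contributes at most

$$G_{\theta'}(y)\sum_x\mu_{\theta',y}(x)e^{-Z_{\theta'\theta}(x)}\le\varepsilon\,G_{\theta'}(y)e^{-Z_{\theta'\theta}(y)}=\varepsilon\,G_\theta(y).$$

By (10), the last term also contributes at most $\varepsilon G_\theta(y)$. Hence

$$\sum_xF_\theta(x)\gamma_c(y|x)=G_\theta(y)\big(c_{\theta,y}+\zeta_{\theta,y}(c)\big),$$

where each $\zeta_{\theta,y}$ is continuous with values in $[0,1/2]$. By Brouwer's theorem, some $c$ satisfies $c_{\theta,y}=1-\zeta_{\theta,y}(c)$ for all $(\theta,y)$. For this $c$,

$$\sum_xF_\theta(x)\gamma_c(y|x)=G_\theta(y)\quad\text{for all }(\theta,y).\tag{11}$$

It remains to check that $\gamma_c$ is stochastic. For $x\in X_*$, we have $\sum_y\gamma_c(y|x)=m_c(x)+1-m_c(x)=1$. For $x\in X_\theta$,

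$$\sum_y\gamma_c(y|x)=1+(\lambda_\theta-1)(1-m_c(x)),\qquad\text{where }\lambda_\theta=\frac{1}{M_{\theta\theta}}\sum_{y\in Y_\theta}c_{\theta,y}G_\theta(y).$$

Summing (11) over $y$ gives $\sum_{\theta'}M_{\theta\theta'}(\lambda_{\theta'}-1)=0$ for every $\theta$. Since $M$ is invertible, every $\lambda_\theta$ equals one. Thus $\gamma_c$ is a garbling, and $F\succeq G$. ∎

### A.3 Proof of Theorem 3

*Statement 1 implies statement 3.* Let $0<r<R$. For large $n$, Lemma 1(a) gives $\ell^f_n(i)\ge u^g_{\lfloor rn\rfloor}(i)$. Divide by $n$, let $n\to\infty$, and then let $r\uparrow R$.

*Statement 3 implies statement 1.* Let $0<r<R$, and choose positive integers $p,q$ with $r<p/q<R$. Statement 3 and Lemma 1(d) give $q\underline D_i(f)>p\overline D_i(g)$ for every $i$.

By Lemma 1(b) and (c), the functions

$$\psi_j=2^{-j}\big(\ell^f_{q2^j}-u^g_{p2^j}\big)$$

are continuous on $I$ and increase with $j$ to a pointwise positive limit. The open sets $\{\psi_j>0\}$ therefore increase and cover $I$. By compactness, one of them equals $I$. For this $j$, put $L=q2^j$, $L'=p2^j$ and

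$$\eta=\min_{i\in I}\big(\ell^f_L(i)-u^g_{L'}(i)\big)>0.$$

Fix histories $h,h'$. Group the signals of $f$ after $h$ into blocks of length $L$, and those of $g$ after $h'$ into blocks of length $L'$. If $f$ and $g$ are $b$-bounded, the two blocked experiments are $\max(L,L')b$-bounded and satisfy (1).

Theorem 2 gives $m_0$, independent of $h$ and $h'$, such that $f^{mL}[h]\succeq g^{mL'}[h']$ for all $m\ge m_0$. For large $n$, the integer $m=\lfloor n/L\rfloor$ satisfies $m\ge m_0$ and $mL'\ge rn$. Discarding signals is a garbling, so $f^n[h]\succeq g^{\lfloor rn\rfloor}[h']$.

*Statement 1 implies statement 2.* Let $0<r<R$. Applying statement 1 at a slightly larger rate, we find $n$ and $m\ge rn$ such that $f^n[h]\succeq g^m[h']$ for all $h,h'$.

We simulate block by block. Suppose that the first $k-1$ blocks of $f$ were $x$ and that the simulated blocks were $y$. Apply to the next $n$ signals a garbling from $f^n[hx]$ to $g^m[h'y]$.

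The simulated signals depend only on past signals and independent randomization. Conditional on $(\theta,x,y)$, the next block of $f$ therefore has law $f^n[hx]_\theta$, and the next simulated block has law $g^m[h'y]_\theta$. This law does not depend on $x$, so the simulated process has the required distribution. Its $t$-th signal is available after $n\lceil t/m\rceil\le n+t/r$ observations. The head start $N=n$ suffices.

*Statement 2 implies statement 1.* Let $0<r<r'<R$. A simulation at speed $r'$ gives $f^{N+\lceil t/r'\rceil}[h]\succeq g^t[h']$ for all $t,h,h'$. For $t=\lfloor rn\rfloor$ and large $n$, we have $N+\lceil t/r'\rceil\le n$. ∎

### A.4 Proof of Proposition 1

Boundedness is immediate for both kinds of experiments. We first show that lower and upper rates coincide for finite $s$. The case $s=+\infty$ then follows from the second bound in (3), with $B=nb$.

*Markov signals.* Let $s\ne0$, and let $A_i$ be the matrix in the statement. After a history ending in $x$, we have $e^{sD_i(f^n[h])}=(A_i^n\mathbf 1)(x)$. The matrix is irreducible, so it has a positive right eigenvector. Hence $(A_i^n\mathbf 1)(x)$ lies between two positive constant multiples of $\lambda_i^n$. The empty history changes only the constants.

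For $s=0$, the divergence is the expected sum of a bounded function along the chain. Its time average converges to the stationary mean from every starting point.

*Hidden Markov signals.* Fix $\theta$. Let $\mathbb P^\pi$ be the law of the signals when the first hidden state has distribution $\pi$. The law after any history has this form.

Choose $k$ such that all $k$-step transition probabilities are at least some $\delta>0$, and reduce $\delta$ so that it also bounds the emission probabilities below. For a word $v$ longer than $k$, let $v'$ be $v$ without its first $k$ signals, and let $p^*=\max_\pi\mathbb P^\pi(v')$. Then

$$\delta^{k+1}p^*\le\mathbb P^\pi(v)\le p^*\quad\text{for all }\pi.$$

Shorter words have probability at least $\delta^k$. Thus there is a constant $C$ such that, in every state, a change of history multiplies the probability of any word by a factor between $1/C$ and $C$. For finite $s\ne0$, this makes $u_n(i)-\ell_n(i)$ bounded in $n$.

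Now let $s=0$, and fix $m<n$. Consider the weighted evidence in the $n$ signals following $h$. It differs by at most $mb+2\log C$ from the weighted evidence that $f^{n-m}$ assigns to the last $n-m$ of these signals. The latter is a function that does not depend on $h$ and is bounded by $nb$ in absolute value.

Since the hidden chain mixes, the law of these last signals varies with $h$ by at most $\epsilon_m$ in total variation, where $\epsilon_m\to0$. Therefore

$$u_n(i)-\ell_n(i)\le2mb+4\log C+2nb\,\epsilon_m.$$

Divide by $n$, let $n\to\infty$, and then let $m\to\infty$.

*Identification.* If two states induce different stationary laws, some finite word has different stationary probabilities. In each state, its empirical frequency converges to that probability from each of the finitely many starting points of the chain. For large $L$, this frequency separates the two states uniformly over histories.

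*Ex-ante comparison.* The ex-ante exchange rate is at least $R(f,g)$ by definition. Since lower and upper rates coincide, $D_i(f^n)/n$ and $D_i(g^n)/n$ converge to them. Lemma 1(a) then bounds the ex-ante exchange rate above by (2). ∎
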